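\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Continuing the GSE class sigma model\\ through one replica with $S$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact $S$ matrices of the $O(2P)/O(P)\times O(P)$ sigma model are singular at $P=1$. I show that the singular limit determines the beta function and the central charge to first order in $P-1$, exactly in the coupling, for both $\theta=0$ and $\theta=\pi$. With the usual replica assumptions, this fixes the flows at $P=1-\epsilon$. At $\theta=\pi$ the free-fermion point flows to the metal with no transition in between. At $\theta=0$ the vortex-free model has a critical point of polymer type. The metal-insulator transition in the GSE class is a different fixed point, with $1/\nu\approx 0.730\sqrt{\epsilon}-0.204\,\epsilon$ and $c\approx 1-1.806\,\epsilon$. These coefficients are given exactly by the Lieb-Liniger equation at Luttinger parameter $4$.
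\end{abstract}

\section{Introduction}

Two-dimensional disordered electrons with spin-orbit scattering, the GSE class, are described by the $P\to0$ limit of the $O(2P)/O(P)\times O(P)$ sigma model. Fendley found the exact $S$ matrices of this model for $P>1$, at both allowed values of the $\theta$ angle \cite{Ftheta,FTBA}. They cannot be continued past $P=1$. In \cite{F} he gave criteria which an $S$ matrix for $P<1$ should obey, and found a candidate obeying them. He also showed that the candidate fails, because its thermal perturbation is marginal.

The main analytic progress since then is due to Fu and Kane \cite{FK}. They showed that localization is driven by ${\bf Z}_2$ vortices, and expanded around $P=1$ in the manner of Cardy and Hamber \cite{CH}. For $P=1-\epsilon$ they found $1/\nu\propto\sqrt\epsilon$. The coefficient involves the derivative of the beta function with respect to $P$ at a finite coupling. This was not known exactly, and they used its one-loop value. A recent one-instanton computation \cite{BFS} distinguishes $\theta=0$ from $\theta=\pi$, but must be extrapolated outside its range of validity to reach the transition.

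In this paper I obtain the missing function from the $S$ matrix. As $P\to1$ the coupling runs more and more slowly, and the Bethe equations develop a rapidity scale of order $1/(P-1)$. Mann and Polchinski studied this limit for the $O(N)$ model at $N\to2$, in order to describe conformal sigma models \cite{MP}. They found the reduced equation which appears below at $\theta=0$, and saw that its parameter labels the coupling of a free boson. I take their idea, prove the limit for both values of $\theta$, and use it to cross to $P<1$. The new results are the following.
\begin{enumerate}
\item To first order in $P-1$, the beta function and the central charge are two boundary values of one resolvent, equations (\ref{betaexact}) and (\ref{cexact}). The beta function has a definite sign, so at $\theta=\pi$ there is no transition.
\item At $\theta=0$ the $P>1$ $S$ matrix requires a term missing from the Cardy-Hamber equations. With this term the model has two fixed points for $P<1$. I give an $S$ matrix which obeys Fendley's criteria and reproduces the leading exponents and central charge of the one describing the transition.
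\item For the transition driven by ${\bf Z}_2$ vortices, I find the exact coefficient of $\sqrt\epsilon$ in $1/\nu$, the next term in the expansion, and the central charge to order $\epsilon$. These are (\ref{nu}) and (\ref{cMIT}).
\end{enumerate}
The statements about the integral equations are proved. Their application to $P<1$ rests on two standard assumptions, listed in section 2. I do not obtain an exact solution at $P=0$.

In section 2 I set up the model and its Bethe equations. In section 3 I take the limit $P\to1$. In section 4 I extract the beta function and the central charge, and check them against known results, including five-loop perturbation theory. Section 5 treats $P<1$ without ${\bf Z}_2$ vortices, and section 6 the metal-insulator transition. Section 7 contains some speculations.

\section{The GSE class sigma model near one replica}

The field $\Phi$ is a real, symmetric, orthogonal and traceless $2P\times2P$ matrix. I normalize the action as in \cite{FK},
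$$S=\frac{1}{32\pi t}\int d^2x\ {\rm tr}\,(\partial_\mu\Phi)^2 ,$$
and write
$$h=2P-2,\qquad a=2\pi/h .$$
With $l$ the logarithm of the length scale, $dt/dl=ht^2+\dots$.

At $P=1$ the field is $\Phi=\sigma^z\cos2\varphi+\sigma^x\sin2\varphi$, and the action is that of a free boson, $\int(\partial_\mu\varphi)^2/4\pi t$. There is a line of fixed points labeled by $t$. A vortex around which $\varphi$ winds by $2\pi j$ has dimension $j^2/2t$. Those with $j=1/2$ become the ${\bf Z}_2$ vortices at general $P$, and are marginal at $t=1/16$. Those with $j=1$, which I call unit vortices, are marginal at $t=1/4$. The $S$ matrices of \cite{Ftheta,FTBA} describe the model without ${\bf Z}_2$ vortices, whose field lives on the double cover $SO(2P)/SO(P)\times SO(P)$.

Now couple a magnetic field $H$ to the average of the $P$ Cartan generators, and let $n$ be the charge density in the ground state. For the free boson $n=H/2\pi t$. A natural running coupling is therefore
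\begin{equation}
t(H)=\frac{H}{2\pi n}.
\label{tH}
\end{equation}

The ground state is a Fermi sea of kinks \cite{Ftheta}. At $\theta=0$ the kinks have charge $q=1$ and energy $e(\beta)=m\cosh\beta$. They fill the rapidity interval $\Omega=[-B,B]$. At $\theta=\pi$ they have charge $q=1/2$ and are massless, with $e(\beta)=\frac m2e^{\pm\beta}$. The sea $\Omega$ then consists of two half-lines, $\beta\le B$ for right movers ($+$) and $\beta\ge-B$ for left movers ($-$), and $B$ can have either sign. In both cases there are two Fermi points, which I denote $\pm B$, exchanged by parity. The momentum is $p=e'$, and $p'=e$.

Let $K$ be convolution on $\Omega$ with the scattering kernel $\kappa(\beta)=\int\frac{d\omega}{2\pi}e^{i\omega\beta}\hat\kappa(\omega)$. At $\theta=\pi$ this is a symmetric $2\times2$ matrix with $\kappa_{--}=\kappa_{++}$. In terms of $\xi=e^{-\pi|\omega|}$ and $\eta=e^{-a|\omega|}$, the kernels of \cite{Ftheta} are
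\begin{align}
\theta=0:&\qquad 1-\hat\kappa=\frac{1-\xi\eta}{1+\xi},\label{k0}\\
\theta=\pi:&\qquad 1-\hat\kappa_{++}=\frac{1-\xi\eta}{(1+\xi)(1-\eta^2)},\qquad \hat\kappa_{+-}=\eta\,(1-\hat\kappa_{++}).\label{kpi}
\end{align}
For a function $f$ on $\Omega$, write $u_f=(1-K)^{-1}f$. The density of kinks is $u_e/2\pi$. The energy needed to remove one is $qHu_1-u_e$, which vanishes at the Fermi points. Thus
\begin{equation}
qH=\frac{u_e(B)}{Z},\qquad n=\frac{q}{2\pi}\int_\Omega u_e,\qquad Z\equiv u_1(B).
\label{bethe}
\end{equation}

The kernel of the $O(N)$ sigma model \cite{HN} is (\ref{k0}) with $\xi\eta$ replaced by $e^{-2\pi|\omega|/(N-2)}$. The two coincide when $N-2=h/P$. To first order in $h$, everything I find at $\theta=0$ therefore also applies to the $O(N)$ model with $N=2P$.

The two assumptions are:
\begin{enumerate}
\item Equations (\ref{k0})--(\ref{bethe}) describe the model for real $P>1$, and not only for integer $P$.
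\item The renormalization-group equations are smooth in $P$ at $P=1$, and the couplings to be followed are those of the free boson: $t$ and the vortex fugacities. The observable $t(H)$ is a smooth function of $P$ and of these couplings at the scale $H$.
\end{enumerate}
The first is already needed in \cite{F} to reach $P=1$. The second is the basis of \cite{CH,FK}. I never continue the $S$ matrix itself to $P<1$. I use it at $P>1$ to measure Taylor coefficients of the flow equations.

\section{Taking $P\to1$ in the Bethe equations}

This section concerns only the integral equations, and uses neither assumption.

Define two kernels by $\hat k_0=e^{-|\omega|}$ and $\hat k_\pi=1/(e^{|\omega|}+1)$. The limiting equations are
\begin{align}
\theta=0:&\qquad z(\lambda)=1+\int_{-L}^{L}k_0(\lambda-\lambda')z(\lambda')\,d\lambda',\qquad k_0(\lambda)=\frac{1}{\pi(1+\lambda^2)},\label{z0}\\
\theta=\pi:&\qquad z(\lambda)=1+\left(\int_{-\infty}^{L}+\int_{-L}^{\infty}\right)k_\pi(\lambda-\lambda')z(\lambda')\,d\lambda'.\label{zpi}
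\end{align}
The first, with $L>0$, is the equation of Lieb and Liniger for the Bose gas \cite{LL}. The second, with $L$ real, lives on two half-lines as before, and all four entries of its kernel equal $k_\pi$. For any of these equations, let $G=K+K^2+\dots$ be the resolvent. I need its values between the two Fermi points and at a single one:
$$R=G(L,-L),\qquad D=G(L,L).$$

I will show that {\it as $P\to1^+$ with $B=aL$ and $L$ fixed,}
\begin{equation}
\ln\frac Hm=\frac{2\pi L}{h}+O(1),\qquad t(H)\to t(L)\equiv\frac{1}{4q^2z(L)^2},
\label{limit}
\end{equation}
{\it and that the limiting functions obey}
\begin{equation}
\frac{d\ln t}{dL}=-4R<0,\qquad \frac{dD}{dL}=2R^2 .
\label{ode}
\end{equation}

The proof uses positivity. Split the kernel into a short-range part $s$, which is diagonal in $\pm$ and independent of $P$, and a long-range remainder $\ell$:
$$\hat s=\frac{\xi}{1+\xi}=\frac{e^{-\pi|\omega|/2}}{2\cosh(\pi\omega/2)},\qquad \kappa=s+\ell .$$
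At $\theta=0$ one has $\hat\ell=\hat s\eta$. At $\theta=\pi$,
$$\hat\ell_{+\pm}=\frac{e^{-a|\omega|/2}}{2\cosh(\pi\omega/2)}\,\frac{\sinh[(a\mp\pi)\omega/2]}{\sinh(a\omega)} .$$
For $1<P<2$ we have $a>\pi$, and each factor in these expressions is the Fourier transform of a positive function. Hence $s$ and $\ell$ are positive. Each has total weight $1/2$, summed over $\pm$, so $\kappa$ is the step distribution of a random walk.

By dominated convergence of the Fourier integrals, $2a\,\ell(a\lambda)\to k_\theta(\lambda)$ uniformly, entry by entry. The functions are positive and their integrals converge, so the convergence also holds in $L^1$.

From any point of $\Omega$, the probability of leaving in one step is at least $\int_B^\infty\ell$, taking the smaller entry at $\theta=\pi$. Indeed, a right mover at $\beta\ge0$ can jump beyond $B$, and one at $\beta\le0$ can become a left mover below $-B$. For $B=aL$ this bound tends to $\frac12\int_L^\infty k_\theta>0$. Thus $(1-K)^{-1}$ is bounded in the supremum norm, uniformly as $P\to1$ for $L$ in a compact set. The same argument solves (\ref{z0}) and (\ref{zpi}), and shows that $G>0$.

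Next I need some identities which hold for any kernel of this type. They are standard on an interval (see for example \cite{BBHV}). Differentiating $u_f=f+Ku_f$, and integrating by parts in the second case, gives
\begin{align}
\partial_Bu_f(\beta)&=G(\beta,B)u_f(B)+G(\beta,-B)u_f(-B),\label{dB}\\
\partial_\beta u_f(\beta)&=u_{f'}(\beta)-G(\beta,B)u_f(B)+G(\beta,-B)u_f(-B).\label{dbeta}
\end{align}
Adding them at $\beta=B$, and writing $R_B=G(B,-B)$, yields
\begin{equation}
\frac{dZ}{dB}=2R_BZ,\quad \frac{du_e(B)}{dB}=u_p(B)+2R_Bu_e(B),\quad \frac{du_p(B)}{dB}=u_e(B)-2R_Bu_p(B).
\label{three}
\end{equation}
The same steps applied to $G$ give
$$(\partial_B+\partial_\beta+\partial_{\beta'})G(\beta,\beta')=2G(\beta,-B)G(-B,\beta').$$
For the limiting equations, this and the first of (\ref{three}) are (\ref{ode}).

Now integrate (\ref{dbeta}) over $\Omega$ with $f=p$. Since $\int_\Omega G(\beta,\pm B)d\beta=Z-1$, the result is $\int_\Omega u_e=2Zu_p(B)$. Therefore (\ref{tH}) and (\ref{bethe}) become
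\begin{equation}
t(H)=\frac{1}{2q^2Z^2r},\qquad r\equiv\frac{u_p(B)}{u_e(B)} .
\label{tZ}
\end{equation}
Here $r>0$ because $\int u_e>0$, and $r\le1$ because $p\le e$. From (\ref{three}), $r'=1-r^2-4R_Br$, so that $(1-r)'\le-(1-r)+4R_B$. Integrating from $B-W$ to $B$ gives
\begin{equation}
0\le1-r\le e^{-W}+2\ln\frac{Z(B)}{Z(B-W)} .
\label{rbound}
\end{equation}
Moreover $0<e(\beta)\le e(B)$ on $\Omega$, so positivity gives
\begin{equation}
e(B)/Z\le qH\le e(B).
\label{Hbound}
\end{equation}

It remains to find the limit of $Z$. Let $K_s$ and $K_\ell$ be the two parts of $K$, and put $\psi=(1-K_s)^{-1}1$. Then $\psi(\beta)=\sum_j2^{-j}\Pi_j$, where $\Pi_j$ is the probability that a walk from $\beta$ with step density $2s$ stays in $\Omega$ for $j$ steps. So $1\le\psi\le2$, and $\psi\to2$ far from the Fermi points. By the theorem of Sparre Andersen \cite{Feller}, a walk with any symmetric step density stays below its starting point for $j$ steps with probability $4^{-j}\binom{2j}{j}$. Hence
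$$\psi(B)\to\sum_j8^{-j}\binom{2j}{j}=\sqrt2 .$$

Consider the trial function $\tilde u(\beta)=\psi(\beta)z(\beta/a)$. Since $z$ is bounded and uniformly continuous and $s$ is integrable,
$$(1-K_s)\tilde u=z(\beta/a)+o(1).$$
In $K_\ell\tilde u$ one may replace $\psi$ by $2$, because the region within a distance $W$ of the Fermi points contributes only $O(W/a)$. The $L^1$ convergence of $\ell$ and the equation for $z$ then give
$$K_\ell\tilde u=z(\beta/a)-1+o(1).$$
Both errors are uniform in $\beta$. Thus $(1-K)\tilde u=1+o(1)$, and the bound on $(1-K)^{-1}$ implies
$$Z\to\sqrt2\,z(L),$$
locally uniformly in $L$. Letting $a\to\infty$ and then $W\to\infty$ in (\ref{rbound}) shows that $r\to1$. With (\ref{tZ}) and (\ref{Hbound}), this proves (\ref{limit}).

Finally I need the ends of the curve $t(L)$. Consider a single half-line with kernel $k$. Exactly one of the $j$ cyclic rearrangements of a generic closed path stays below its starting point, so
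$$D=\sum_j\frac{k^{*j}(0)}{j}=-\int\frac{d\omega}{2\pi}\ln(1-\hat k).$$
As $L\to\infty$, equation (\ref{z0}) seen from one Fermi point becomes such a problem with $k=k_0$. In (\ref{zpi}) the other half-line becomes unrestricted. Summing over excursions on it replaces $\hat k_\pi$ by $\hat k_\pi/(1-\hat k_\pi)=\hat k_0$, so $D$ has the same limit. In both cases $z(L)$ diverges, since $\sum_j4^{-j}\binom{2j}{j}$ does. As $L\to-\infty$ in (\ref{zpi}), the half-lines decouple. The kernel $k_\pi$ has weight $1/2$, so $z(L)\to\sqrt2$. As $L\to0$ in (\ref{z0}), $z\to1$ and $G\to k_0(0)$. The results are
\begin{equation}
\begin{array}{lll}
\theta=0,\pi,\quad L\to\infty:&\quad t\to0,&\quad D\to\pi/6,\\
\theta=0,\quad L\to0:&\quad t\to1/4,&\quad D,\,R\to1/\pi,\\
\theta=\pi,\quad L\to-\infty:&\quad t\to1/2,&\quad D\to\pi/12.
\end{array}
\label{ends}
\end{equation}

\section{The beta function and the central charge}

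By the second assumption, the coupling drifts along the line of fixed points according to $dt/dl=hf_\theta(t)+O(h^2)$. Irrelevant fugacities are at most of order $h$, and affect $t$ only at order $h^2$. The function $f_\theta$ does not depend on the scheme, because $t$ is unambiguous at $P=1$ and a redefinition $t\to t+O(h)$ leaves $f_\theta$ unchanged.

The curve (\ref{limit}) must be an integral curve of this flow, with $l=-\ln H$ and so $h\,dl=-2\pi\,dL$. Using (\ref{ode}),
\begin{equation}
\frac{dt}{dl}=hf_\theta(t)+O(h^2),\qquad f_\theta=\frac2\pi\,t\,R>0 .
\label{betaexact}
\end{equation}
Here $L$ is eliminated using $t=t(L)$. By (\ref{ends}), this holds for $0<t<1/4$ at $\theta=0$, and for $0<t<1/2$ at $\theta=\pi$. It includes all non-perturbative effects in $t$.

To compare with perturbation theory, write $f_0=t^2F(t)$. The Luttinger parameter of the Bose gas (\ref{z0}) is $z(L)^2=1/4t$, and its coupling $\gamma$ is given by $1/\gamma=\int z/2\pi$. From (\ref{dB}), $d\gamma^{-1}/dL=z(L)^2/\pi$. Setting $\sigma=\sqrt\gamma/4\pi$, equation (\ref{betaexact}) becomes
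\begin{equation}
\frac1F=-\frac{t^3}{2}\frac{d\sigma^{-2}}{dt}.
\label{Finv}
\end{equation}
The Luttinger parameter also equals $\pi(3{\cal E}-2\gamma{\cal E}'+\frac12\gamma^2{\cal E}'')^{-1/2}$, where ${\cal E}(\gamma)$ is the dimensionless ground-state energy of the gas. Inserting the weak-coupling expansion of ${\cal E}$ from \cite{MR,Ris} gives $t=\sigma\sqrt{U}$, with
$$U=1-2\sigma+(4-3\zeta_3)\sigma^3-\tfrac38(32-60\zeta_3+45\zeta_5)\sigma^5+6(4\zeta_3+6\zeta_3^2-15\zeta_5)\sigma^6+\dots$$
and $\zeta_j=\zeta(j)$. Writing the coefficient of $t^j$ in (\ref{Finv}) as a residue shows that it is the coefficient of $\sigma^j$ in $U^{1-j/2}$. Thus
$$\frac1F=1-t+\tfrac{1+3\zeta_3}{2}t^3+12\zeta_3t^4+\left(45\zeta_3+\tfrac{405}{16}\zeta_5-\tfrac38\right)t^5+\left(90\zeta_3-45\zeta_3^2+\tfrac{765}{2}\zeta_5\right)t^6+\dots,$$
or
\begin{align}
F={}&1+t+t^2+\tfrac{1-3\zeta_3}{2}\,t^3-15\zeta_3\,t^4-\left(\tfrac18+\tfrac{147}{2}\zeta_3+\tfrac{405}{16}\zeta_5\right)t^5\nonumber\\
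&-\left(\tfrac{441}{2}\zeta_3-\tfrac{189}{4}\zeta_3^2+\tfrac{3465}{8}\zeta_5\right)t^6+\dots
\label{Fseries}
\end{align}
This should be the beta function of the $O(N)$ sigma model divided by $(N-2)t^2$, at $N=2$. The first four terms agree with the four-loop result \cite{BW}. The five-loop term was computed recently, in equation (4.1) of \cite{HJLL}, whose coupling is $t/2$. At $N=2$ its rational and $\pi^4$ parts cancel, and what remains is exactly $-15\zeta_3t^4$. The last two terms in (\ref{Fseries}) are predictions for six and seven loops.

The central charge follows from the gradient formula \cite{Zc}. For a nearly marginal perturbation $g\int{\cal O}$ with ${\cal O}$ of unit norm, it reads $dc/dg=-6\pi^2\,dg/dl$. Here ${\cal O}=(\partial_\mu\varphi)^2/2t$ and $dg=-dt/2\pi t$, so
$$\frac{dc}{dt}=-\frac{3}{2t^2}\frac{dt}{dl}$$
to first order in $h$. By (\ref{ode}) and (\ref{betaexact}),
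$$\frac{dc}{dL}=\frac{12h}{\pi}R^2=\frac{6h}{\pi}\frac{dD}{dL}.$$
At $t=0$ there are $P^2=1+h+O(h^2)$ free bosons, and $D=\pi/6$. This fixes the integration constant, and the $c$ function along the flow is
\begin{equation}
c=1+\frac{6h}{\pi}D+O(h^2).
\label{cexact}
\end{equation}

The other two lines of (\ref{ends}) now give two non-perturbative tests of the assumptions. At $\theta=\pi$ the flow ends with $c=1+h/2=P$. This is the central charge of $O(2P)_1$, the known infrared fixed point \cite{Ftheta}. At $\theta=0$ it ends with $c=1+6h/\pi^2$. This is the central charge of the $O(N)$ loop model at $N=2P$, to first order in $N-2$ \cite{Nien,DF}. Neither value was put in.

\section{The vortex-free model for $P<1$}

From now on $P=1-\epsilon$, so $h=-2\epsilon$.

The case $\theta=\pi$ is simple. Unit vortices would be relevant for $t>1/4$, but at $t=1/2$ they are the fermion mass term of $O(2P)_1$, which a discrete symmetry forbids. So $t$ is the only coupling. Since $dt/dl$ vanishes at $h=0$, the ratio $h^{-1}dt/dl$ is smooth in $t$ and $h$. By (\ref{betaexact}), it is positive for $0<t<1/2$ at $h=0$. For every $h$ it has a double zero at the metal, and another at $O(2P)_1$, where the perturbation is the current-current operator. The one-loop coefficients at both points are $h$ times a non-zero constant. Hence for small $\epsilon$ the ratio has no zero in between.

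The flow for $P<1$ is therefore the $P>1$ flow reversed: {\it it runs from the free fermions all the way to the metal}. Couplings just beyond $O(2P)_1$ flow back into that point, so it does not separate a metal from an insulator, as was proposed in \cite{F}. Monotonic flow to the metal is what numerical work on a single Dirac fermion finds at $P=0$ \cite{Bard,NKR}, and what the one-instanton approximation suggests \cite{BFS}.

At $\theta=0$ the curve stops at $t=1/4$, where unit vortices are marginal. Let $x=2-1/2t$, and let $y$ be their fugacity. For $x$ and $y$ of order $\sqrt{|h|}$, the most general smooth deformation of the Kosterlitz-Thouless equations is
\begin{equation}
\frac{dx}{dl}=y^2+\alpha h,\qquad \frac{dy}{dl}=xy+\alpha'h,
\label{KT}
\end{equation}
up to terms of order $|h|^{3/2}$. From (\ref{betaexact}) and (\ref{ends}),
$$\alpha=8f_0(1/4)=4/\pi^2 .$$
The equations of \cite{CH} have $\alpha'=0$. However, unit vortices are topologically trivial at large $P$, so no conservation law requires this.

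To measure $\alpha'$, return to $P>1$ and take $B$ of order $h^{-1/2}$. Since $B\ll a$, the long-range kernel is constant across the sea:
$$\ell=\frac{h}{4\pi^2}(1+o(1)).$$
In $u_1=\psi+(1-K_s)^{-1}K_\ell u_1$ the second term is then $O(\sqrt h)$. It follows that $\int u_1=4B(1+o(1))$, and so
$$Z=\psi(B)\left(1+\frac{hB}{\pi^2}+o(\sqrt h)\right).$$

To expand $\psi(B)$, compare $\psi$ with the solution $\psi_\infty$ on $(-\infty,B]$, for which $\psi_\infty(B)=\sqrt2$. The difference is
$$\psi_\infty-\psi=(1-K_s)^{-1}\chi,\qquad \chi(\beta)=\int_{-\infty}^{-B}s(\beta-\beta')\psi_\infty(\beta')\,d\beta' .$$
Because $s(\beta)\sim1/4\beta^2$, we have $\chi=(1+o(1))/4B$ near $\beta=B$, and $\chi=O(1/(1+B+\beta))$ throughout. Evaluating $(1-K_s)^{-1}\chi$ at $B$ integrates $\chi$ against a positive measure of total mass $\psi(B)$. Apart from its atom at $B$, this measure is bounded by the resolvent on the whole line. That resolvent has Fourier transform $\xi$, and so equals $1/((B-\beta)^2+\pi^2)$. The region $0<\beta<B-W$ thus contributes $O(1/WB)$, and the region $\beta<0$ contributes $O(\ln B/B^2)$. Hence
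$$\psi(B)=\sqrt2\left(1-\frac{1}{4B}+o(1/B)\right).$$
Taking $W=\sqrt B$ in (\ref{rbound}) gives $r=1+o(\sqrt h)$. Equations (\ref{tZ}) and (\ref{Hbound}) now yield
\begin{equation}
2-\frac{1}{2t(H)}=\frac1B-\frac{4hB}{\pi^2}+o(\sqrt h),\qquad B=\ln\frac Hm+O(1).
\label{window}
\end{equation}

At $P=1$ the observable $t(H)$ is even in $y$, so the left side of (\ref{window}) is $x+O(h)$. Substitute it in (\ref{KT}), with $dB/dl=-1$. The first equation gives $y=1/B$, up to a conventional sign. The second then holds for all $B$ if and only if
$$\alpha'=\alpha=\frac{4}{\pi^2}.$$

The sign of $h$ in (\ref{KT}) can now be changed. There are two fixed points, with eigenvalues
\begin{equation}
x=y=\pm\frac2\pi\sqrt{2\epsilon}:\qquad 2y\quad\hbox{and}\quad-y .
\label{two}
\end{equation}
The one with $y>0$ has a perturbation relevant in both directions. It separates the metal from a gapped phase, with $1/\nu=4\sqrt{2\epsilon}/\pi$.

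These numbers are familiar from the loop model with weight $M=2\cos\pi\mu$. Its dilute critical point has \cite{Nien,DF}
\begin{equation}
\frac1\nu=\frac{4\mu}{1+\mu},\qquad c=1-\frac{6\mu^2}{1+\mu},
\label{loop}
\end{equation}
and the loop-crossing operator has eigenvalue $-2\mu+O(\mu^2)$. The dense point is obtained by $\mu\to-\mu$, and the two collide at $M=2$ (see \cite{GZ}). For $M=2P$ one has $\mu\approx\sqrt{2\epsilon}/\pi$, and all four eigenvalues in (\ref{two}) agree with these. So the $S$ matrix above the singularity does determine the leading exponents below it. This would fail with $\alpha'=0$, which forces the two eigenvalues at a fixed point to be equal and opposite.

It is now clear which $S$ matrix to try. Fendley's criteria at $\theta=0$ are that the kinks form the representations with highest weights $2\mu_s$ and $2\mu_{\bar s}$, that these backscatter, and that $P\to1$ gives the $SU(2)$-symmetric sine-Gordon $S$ matrix \cite{F}. Together the two representations make up the rank-$P$ antisymmetric tensor. This is a real representation, of dimension
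\begin{equation}
M=\frac{\Gamma(2P+1)}{\Gamma(P+1)^2}=2+h+O(h^2).
\label{M}
\end{equation}
As $P$ goes from $0$ to $1$, $M$ increases from $1$ to $2$.

Give these $M$ kinks Zamolodchikov's $O(M)$ polymer $S$ matrix \cite{Zpoly}, which is defined for non-integer $M$ by the Temperley-Lieb algebra \cite{Smir}. It is $O(2P)$ invariant because the representation is real. It includes backscattering, and at $M=2$ it is the required sine-Gordon $S$ matrix. It thus obeys all three criteria for $0\le P\le1$. Its ultraviolet limit is (\ref{loop}), so $\nu$ is finite for $P<1$. By (\ref{M}), it reproduces both (\ref{two}) and $c=1+6h/\pi^2$. The $SU(M)$ candidate of \cite{F} has $\nu=\infty$ and $c=1+h+O(h^2)$, and reproduces neither.

This fixed point is nevertheless not the Anderson transition. The ${\bf Z}_2$ vortices have dimension close to $1/2$ there, and so are strongly relevant.

\section{The metal/insulator transition}

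Now allow ${\bf Z}_2$ vortices at $\theta=0$, with fugacity $v$. They are marginal at $t=1/16$, well inside the range of (\ref{betaexact}). Their number is conserved modulo two, so $v\to-v$ is a symmetry and no term like $\alpha'$ can appear. In terms of $X=2-1/8t$ and a suitably normalized $w\propto v^2$, the flow is
\begin{align}
\frac{dX}{dl}&=-\epsilon A(X)+w(1+b_1X)+O(w^2,\epsilon w,\epsilon^2,X^2w),\nonumber\\
\frac{dw}{dl}&=2w\left(X+b_2w+b_3\epsilon+\dots\right),
\label{flow}
\end{align}
where the dots are of second order in $X$, $w$ and $\epsilon$. Dropping the $b_j$ gives the equations of \cite{FK}. The function $A$ is now known: (\ref{betaexact}) gives $A=F/4$. At $X=0$ one has $dt/dX=1/32$, and so $dA/dX=F'/128$.

The transition is at $w=\epsilon A(0)+O(\epsilon^2)$ and $X=O(\epsilon)$. Up to terms of order $\epsilon^2$, the linearized flow there has
$$\det=-2\epsilon A,\qquad {\rm tr}=-\epsilon\frac{dA}{dX}+(b_1+2b_2)\,\epsilon A .$$
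The unknown coefficient $b_3$ drops out, and $b_1$ and $b_2$ enter in only one combination.

This combination is the two-loop invariant of the sine-Gordon model \cite{AGG}, and it can be fixed at $\epsilon=0$. Substituting in (\ref{flow}) shows that the separatrix is $w=X^2+\frac23(b_2-b_1)X^3+\dots$. Along it,
$$\frac{dX}{dl}=X^2+\frac{b_1+2b_2}{3}X^3+\dots .$$
The separatrix is the current-current perturbation of $SU(2)_1$, whose scheme-independent two-loop flow is $dg/dl=g^2-g^3/2$ \cite{Luk}. Therefore $b_1+2b_2=-3/2$.

The eigenvalues are $\frac12{\rm tr}\pm\sqrt{-\det}$, up to terms of order $\epsilon^{3/2}$. The positive one is $1/\nu$, and the negative one $y_{\rm irr}$ governs the leading corrections to scaling:
\begin{equation}
\left.\begin{array}{c}1/\nu\\ y_{\rm irr}\end{array}\right\}
=\pm\sqrt{\frac{\epsilon F_*}{2}}-\left(\frac{3F_*}{16}+\frac{F'_*}{256}\right)\epsilon+O(\epsilon^{3/2}).
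\label{nu}
\end{equation}
A star denotes the value at $t=1/16$. This is the point where the solution of the Lieb-Liniger equation (\ref{z0}) has $z(L)^2=4$, and $F_*=32R_*/\pi$.

The vortices change the $c$ function by terms of order $Xw$, $w^2$ and $\epsilon w$, all of which are $O(\epsilon^2)$ at the transition. So (\ref{cexact}) gives
\begin{equation}
c=1-\frac{12}{\pi}D_*\,\epsilon+O(\epsilon^2)=P^2+3\epsilon\int_0^{1/16}F\,dt+O(\epsilon^2).
\label{cMIT}
\end{equation}

The coefficients in (\ref{nu}) and (\ref{cMIT}) are exact. Decimal values can be estimated from the asymptotic series (\ref{Fseries}), whose last term at $t=1/16$ is about $4\times10^{-5}$. It gives $F_*\approx1.066$, $F_*'\approx1.08$ and $\int_0^{1/16}F\,dt\approx0.06452$, so that
$$\frac1\nu\approx0.730\sqrt\epsilon-0.204\,\epsilon,\qquad c\approx1-1.806\,\epsilon .$$

Setting $\epsilon=1$ is an uncontrolled extrapolation. It gives $\nu\approx1.9$, or $1.75$ if $\nu$ is expanded instead of $1/\nu$. The estimate of \cite{FK} was $1.4$, and the numerical value is $2.746\pm0.009$ \cite{ASO}. The new term moves $\nu$ in the right direction, but a substantial gap remains.

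The same formulas apply to the ${\bf Z}_2$ vortex transition of the $RP^{N-1}$ model, with $2\epsilon=2-N$. At $N=1$ this describes loops with crossings, where simulations give $\nu=2.745(19)$ \cite{NSSO}. Here $\epsilon$ is only $1/2$, and the second term in (\ref{nu}) raises the estimate from $\nu\approx1.9$ to $2.4$.

\section{Speculations on the replica limit}

I have tested the $S$ matrix of section 5 only at leading order in $\epsilon$. I conjecture that it describes the transition of the vortex-free model at $\theta=0$ for all $0\le P\le1$. At $P=0$ it has $M=1$ and becomes the Ising model. This is plausible, since the double cover then consists of two points. If so, the criteria of \cite{F} lead to a consistent theory, but to one with $c=1/2$, because they were drawn from a model without ${\bf Z}_2$ vortices.

I have no $S$ matrix for the Anderson transition itself. The results here do constrain any proposal made for continuous $P$: it must reproduce (\ref{nu}) and (\ref{cMIT}). Its exponents would then involve the Lieb-Liniger resolvent at a finite coupling, which suggests that they are not of Coulomb-gas form. The next term in (\ref{nu}) requires the beta function at second order in $h$, together with the first-order anomalous dimension of the vortex operator in the same scheme. The ground-state energy does not supply the latter, but the form factors of the $P>1$ theory might.

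\end{document}
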